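# A short proof of the Brevig–Perfekt–Pushnitski theorem on Hardy kernel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brevig, Perfekt and Pushnitski determined the spectral structure of the matrices $\big((nm)^{\alpha-1/2}\max(n,m)^{-2\alpha}\big)_{n,m\ge1}$ for all $\alpha>0$. We give a short, self-contained proof of their full theorem. It rests on the convergence of one product of $2\times2$ matrices, which follows from a first-order Taylor expansion. The proof also gives a formula for the spectral density.

## 1. Introduction

Fix $\alpha>0$, and let $K$ be the operator on $\ell^2=\ell^2(\mathbb N)$ with matrix
$$
K_{nm}=\frac{(nm)^{\alpha-1/2}}{\max(n,m)^{2\alpha}},\qquad n,m\ge1 .
$$

**Theorem** (Brevig, Perfekt and Pushnitski [3, Theorem A]). *The absolutely continuous spectrum of $K$ is $[0,2/\alpha]$, with multiplicity one. The singular continuous spectrum is empty. There are finitely many eigenvalues (possibly none), all simple and located in $(2/\alpha,\infty)$.*

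### Previous work

Brevig [2] estimated $\|K\|$ in connection with composition operators. To my knowledge, the only existing proof of the full theorem is the original one in [3]. It has four stages:

1. Identify $K^{-1}$ with an unbounded Jacobi matrix, which is self-adjoint by limit point theory.
2. Following Wong and Li [10], construct approximate solutions of the eigenvalue equation to arbitrarily high order. The order needed grows with the spectral parameter.
3. Correct them by solving a Volterra equation in a weighted space, and prove uniqueness and analyticity. At the spectral edge, a second, logarithmic solution is quoted from [10].
4. Apply the subordinacy theory of Gilbert, Pearson and Khan [4, 6].

Two later papers recover parts of the theorem. Pushnitski [7] finds the essential and absolutely continuous spectra of a large class of Hardy kernel matrices by trace class scattering theory. That method does not exclude singular continuous spectrum, embedded eigenvalues, or infinitely many eigenvalues. Štampach [8] analyses the case $\alpha=1/2$, together with its shifted versions, using the inverse Jacobi matrix and hypergeometric functions.

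### What is new

The proof below uses none of the four stages. We split each row of $K$ at the diagonal, which turns the resolvent equation into a recursion $w_{n+1}=T_nw_n$ in $\mathbb C^2$ with
$$
\det T_n=1,\qquad T_n=I+A/n+O(n^{-2}).
$$
One estimate then expresses the Stieltjes transform of the spectral measure as $1-F/G$, with $F$ and $G$ holomorphic. It applies at once inside the continuous spectrum, outside it, and at the edge $2/\alpha$.

Beyond elementary analysis, we use only the spectral theorem and Stieltjes inversion, in the following form. Let $\nu$ be a finite positive measure on $\mathbb R$, and let $M(z)=\int(E-z)^{-1}d\nu(E)$ for $\operatorname{Im}z>0$.

- **(S1)** If $M$ extends continuously to an open real interval, then $d\nu=\pi^{-1}\operatorname{Im}M(E+i0)\,dE$ on that interval.
- **(S2)** For every real $E$, we have $\nu(\{E\})=\lim_{\varepsilon\downarrow0}\varepsilon\operatorname{Im}M(E+i\varepsilon)$.

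Both hold because $\pi^{-1}\operatorname{Im}M$ is the Poisson integral of $\nu$.

Section 2 contains the whole proof. Section 3 records two by-products not stated in [3]: a formula for the spectral density, with its behaviour at the edge, and an extension to perturbed sampling points.

### Credit

The parametrisation $z=(\alpha^2-s^2)/(2\alpha)$ comes from [3], as does the idea that analyticity across $s=0$ makes the number of eigenvalues finite. Boundedness of $K$ is Schur's classical argument [5, Chapter IX]. The function $G$ plays the role of a Jost function, and deriving a spectral density from a Jost function and a Wronskian is a classical scheme; see [9, 11]. The estimate in Step 3 is in the spirit of the discrete Levinson theorem [1], combined with a rescaling of the kind known as a shearing transformation. No result from these works is used without proof.

## 2. Proof of the theorem

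### Step 1. Reduction to one measure

Write $K_{nm}=q_{nm}^{\alpha}/\sqrt{nm}$, where $q_{nm}=\min(n/m,m/n)$. For $\beta>0$, comparison with integrals of monotone functions gives
$$
\sum_{m\ge1}\frac{q_{nm}^\beta}{m}\le n^{-\beta}\!\int_0^n t^{\beta-1}dt+\frac1n+n^{\beta}\!\int_n^\infty t^{-\beta-1}dt\le 1+\frac2\beta. \tag{1}
$$
Since $2|x_nx_m|/\sqrt{nm}\le |x_n|^2/m+|x_m|^2/n$, we get $\sum_{n,m}K_{nm}|x_nx_m|\le(1+2/\alpha)\|x\|^2$. So $K$ is bounded and self-adjoint.

Next, $K_{nm}=(nm)^{-\alpha-1/2}\min(n,m)^{2\alpha}$. Writing $\min(n,m)^{2\alpha}$ as a telescoping sum gives
$$
\langle Kx,x\rangle=\sum_{k\ge1}\big(k^{2\alpha}-(k-1)^{2\alpha}\big)\Big|\sum_{m\ge k}m^{-\alpha-1/2}x_m\Big|^2>0\qquad(x\ne0).
$$
So $K$ is positive and injective.

The first basis vector $e_1$ is cyclic. To see this, let $H=\{K^je_1:j\ge0\}^\perp$. Then $K$ restricts to an injective self-adjoint operator on $H$, so $KH$ is dense in $H$. Suppose that all vectors of $H$ vanish in coordinates $1,\dots,n$, as they do for $n=1$. Rows $n$ and $n+1$ of $K$ are proportional in the columns $m>n$, so for $x\in H$,
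$$
(Kx)_{n+1}=(1+1/n)^{\alpha-1/2}(Kx)_n=0 .
$$
By density, all vectors of $H$ vanish in coordinate $n+1$. By induction, $H=\{0\}$.

Thus $K$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(\mu)$, where $\mu$ is the spectral measure of $e_1$, and $\mu$ is carried by $(0,\infty)$. In particular, the spectrum is simple. Let $\nu$ be the image of $\mu$ under $\lambda\mapsto E=1/\lambda$. Its Stieltjes transform is
$$
M(z)=\int\frac{d\nu(E)}{E-z}=\big\langle (I-zK)^{-1}Ke_1,e_1\big\rangle,\qquad \operatorname{Im}z>0 .
$$
It suffices to prove the following.

**Claim.** *On $(\alpha/2,\infty)$ the measure $\nu$ is absolutely continuous, with positive density. On $(0,\alpha/2)$ it is carried by a finite set. It has no atom at $\alpha/2$.*

### Step 2. A recursion

Let $\operatorname{Im}z>0$ and $y=(I-zK)^{-1}Ke_1\in\ell^2$, so that $y_1=M(z)$. The equation $y=Ke_1+zKy$ says that $\sqrt n\,y_n=u_n+v_n$, where
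$$
u_n=n^{-\alpha}\Big(1+z\sum_{m<n}m^{\alpha-1/2}y_m\Big),\qquad
v_n=z\,n^{\alpha}\sum_{m\ge n}m^{-\alpha-1/2}y_m .
$$
Both sequences are bounded, by Cauchy–Schwarz and (1) with $\beta=2\alpha$. Directly from the definitions,
$$
u_{n+1}=(1+\tfrac1n)^{-\alpha}\Big(u_n+\frac{zy_n}{\sqrt n}\Big),\qquad
v_{n+1}=(1+\tfrac1n)^{\alpha}\Big(v_n-\frac{zy_n}{\sqrt n}\Big).
$$
Substitute $y_n/\sqrt n=(u_n+v_n)/n$. Then the bounded sequence of column vectors $w_n=(u_n,v_n)^{\mathsf T}$ satisfies
$$
w_{n+1}=T_nw_n,\qquad w_1=\begin{pmatrix}1\\ M(z)-1\end{pmatrix}, \tag{2}
$$
where
$$
T_n=\begin{pmatrix}(1+\frac1n)^{-\alpha}&0\\0&(1+\frac1n)^{\alpha}\end{pmatrix}
\begin{pmatrix}1+\frac zn&\frac zn\\-\frac zn&1-\frac zn\end{pmatrix}.
$$
These matrices are defined for all $z\in\mathbb C$. They have determinant $1$ and are real for real $z$. Locally uniformly in $z$,
$$
T_n=I+\frac An+O(n^{-2}),\qquad A=\begin{pmatrix}z-\alpha&z\\-z&\alpha-z\end{pmatrix}. \tag{3}
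$$

### Step 3. Convergence of the product

Put $z=(\alpha^2-s^2)/(2\alpha)$, so that $A$ has eigenvalues $\pm s$. Direct multiplication shows that the row vectors $p=(s-\alpha,\ s+\alpha)$ and $r=(1,1)$ satisfy
$$
p(A-sI)=0,\qquad r(A-sI)=p-2s\,r. \tag{4}
$$

**Lemma.** *The limit of row vectors*
$$
\big(F(s),G(s)\big)=\lim_{n\to\infty}n^{-s}\,p\,T_{n-1}\cdots T_1 \tag{5}
$$
*exists locally uniformly in the half-plane $\operatorname{Re}s>-1/4$. Hence $F$ and $G$ are holomorphic there, and real for real $s$.*

*Proof.* Let $s$ range over a compact subset of the half-plane. All implied constants depend only on this set and on $\alpha$. Fix $\xi_1\in\mathbb C^2$ and put $\xi_n=n^{-s}T_{n-1}\cdots T_1\xi_1$. By (3),
$$
\xi_{n+1}=(1+\tfrac1n)^{-s}T_n\xi_n=\xi_n+\tfrac1n(A-sI)\xi_n+O(n^{-2}|\xi_n|). \tag{6}
$$
Set
$$
a_n=p\,\xi_n,\qquad b_n=n^{-1/2}\,r\,\xi_n,\qquad \rho_n=|a_n|+|b_n|.
$$
The matrix with rows $p$ and $r$ has determinant $-2\alpha$ for every $s$, so $|\xi_n|=O(n^{1/2}\rho_n)$. Multiply (6) on the left by $p$, and separately by $(n+1)^{-1/2}r$. Using (4), we obtain
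$$
a_{n+1}=a_n+O(n^{-3/2}\rho_n),\qquad
b_{n+1}=\Big(1-\frac{2s+\frac12}{n}\Big)b_n+O(n^{-3/2}\rho_n). \tag{7}
$$
In the second relation, the error includes the coupling term $a_n/(n\sqrt{n+1})$. Making its coefficient summable is the purpose of the weight $n^{-1/2}$ in $b_n$.

Since $c=2s+\frac12$ has positive real part, $|1-c/n|^2\le1+|c|^2/n^2$. Therefore (7) gives
$$
\rho_{n+1}\le(1+Cn^{-3/2})\rho_n ,
$$
so $\rho_n$ is uniformly bounded. Hence $a_{n+1}-a_n=O(n^{-3/2}|\xi_1|)$, and $a_n$ converges uniformly. Taking $\xi_1$ to be each of the two standard basis vectors proves the lemma. $\square$

### Step 4. Reading off the measure

For a row vector $(f,g)$ we have
$$
2i\operatorname{Im}(f\bar g)=\det\begin{pmatrix}f&g\\ \bar f&\bar g\end{pmatrix}.
$$
This quantity is unchanged when $(f,g)$ is multiplied by a scalar of modulus $1$, or on the right by a real matrix of determinant $1$. For $s=it$ with $t$ real, the factors $n^{-s}$ and $T_k$ in (5) are of these two kinds. So we may compute the quantity on $p=(it-\alpha,\ it+\alpha)$, which gives
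$$
\operatorname{Im}\big(F(it)\overline{G(it)}\big)=2\alpha t\qquad(t\in\mathbb R). \tag{8}
$$
In particular $|F(it)|\,|G(it)|\ge2\alpha|t|$. Thus $G(it)\neq0$ for $t\ne0$, and $G$ has at most a simple zero at $0$.

For $\operatorname{Im}z\ge0$, let $s=\sqrt{\alpha^2-2\alpha z}$ be the root with $\operatorname{Re}s\ge0$ and $\operatorname{Im}s\le0$. It depends continuously on $z$. If $\operatorname{Im}z>0$, then $\operatorname{Re}s>0$. Applying (5) to the vector $w_1$ in (2), and recalling that $w_n$ is bounded, we get
$$
F(s)+G(s)\big(M(z)-1\big)=\lim_{n\to\infty}n^{-s}p\,w_n=0 .
$$
Therefore, wherever $G(s)\ne0$,
$$
M(z)=1-\frac{F(s)}{G(s)}. \tag{9}
$$
The three parts of the Claim now follow.

*The interval $E>\alpha/2$.* Here $s=-it$ with $t=\sqrt{2\alpha E-\alpha^2}>0$, so $G(s)\neq0$. By (9), $M$ extends continuously to this interval. By (S1) and (8),
$$
d\nu(E)=\frac{2\alpha t}{\pi\,|G(-it)|^2}\,dE\qquad\text{on }(\alpha/2,\infty), \tag{10}
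$$
and this density is positive.

*The interval $0<E<\alpha/2$.* Here $0<s<\alpha$. The function $G$ is holomorphic on a half-plane containing the compact interval $[0,\alpha]$, and it is not identically zero. So it has finitely many zeros in $[0,\alpha]$. Away from the corresponding values of $E$, formula (9) extends $M$ continuously with real boundary values. By (S1), the restriction of $\nu$ to $(0,\alpha/2)$ is carried by these finitely many points.

*The point $E=\alpha/2$.* For $z=\alpha/2+i\varepsilon$ we have $|s|=\sqrt{2\alpha\varepsilon}$. Since $G$ has at most a simple zero at $0$, (9) gives $M(z)=O(\varepsilon^{-1/2})$ as $\varepsilon\downarrow0$. By (S2), $\nu(\{\alpha/2\})=0$.

This proves the Claim, and with it the theorem. $\blacksquare$

## 3. Two by-products

Nothing in this section is needed for the theorem.

**Corollary 1.** *Let $G$ be defined by (5).*

*(a) On $(0,2/\alpha)$, the spectral measure $\mu$ has the positive, real-analytic density*
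$$
\frac{d\mu}{d\lambda}=\frac{2\alpha t}{\pi\lambda^2|G(-it)|^2},\qquad \lambda=\frac{2\alpha}{\alpha^2+t^2},\quad t>0 .
$$
*As $\lambda\uparrow2/\alpha$, this density is asymptotic to a positive multiple of $(2/\alpha-\lambda)^{1/2}$ if $G(0)\ne0$, and of $(2/\alpha-\lambda)^{-1/2}$ if $G(0)=0$.*

*(b) The eigenvalues of $K$ are exactly the numbers $2\alpha/(\alpha^2-s^2)$ with $0<s<\alpha$ and $G(s)=0$.*

*Proof.* The formula in (a) is (10) with $E=1/\lambda$. The asymptotics follow because $t^2=\alpha^2(2/\alpha-\lambda)/\lambda$ and $G$ has at most a simple zero at $0$.

For (b), Step 4 shows that every eigenvalue has the stated form. For the converse, we check that $F$ and $G$ have no common zero. Fix $s$ and a positive integer $N$. Since the $T_n$ are invertible, we can choose $\xi_1$ in the proof of the Lemma so that $(a_N,b_N)=(1,0)$. Then $\rho_n\le\prod_{k\ge1}(1+Ck^{-3/2})$ for $n\ge N$, and (7) gives
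$$
\big(F(s),G(s)\big)\,\xi_1=\lim_{n\to\infty}a_n=1+O(N^{-1/2}).
$$
This is nonzero for large $N$.

So a zero of $G$ in $(0,\alpha)$ is a pole of $F/G$. By (9), the corresponding $E$ lies in the support of $\nu$. That support is finite in $(0,\alpha/2)$, so $E$ is an atom. $\square$

Because the proof uses only a first-order expansion, it tolerates irregular perturbations of the sampling points.

**Corollary 2.** *Let $0<\tau_1<\tau_2<\cdots$ satisfy $\tau_{n+1}-\tau_n=1+O(1/n)$. Then the theorem holds for the matrix with entries $(\tau_n\tau_m)^{\alpha-1/2}\max(\tau_n,\tau_m)^{-2\alpha}$.*

*Proof.* We have $\tau_n/n\to1$ and $\tau_{n+1}/\tau_n=1+\tau_n^{-1}+O(\tau_n^{-2})$. In the coefficients of Section 2, replace $n$ by $\tau_n$ (with $\tau_0=0$) and $1+1/n$ by $\tau_{n+1}/\tau_n$.

The sums in (1) remain bounded because $\tau_n$ is comparable to $n$, so Step 1 applies. In Step 2, the constant $1$ in the definition of $u_n$ becomes $\tau_1^{\alpha-1/2}$, so that
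$$
w_1=\tau_1^{-1/2}\big(1,\ \tau_1M(z)-1\big)^{\mathsf T}.
$$
Relations (3), (6) and (7) hold with $\tau_n$ in place of $n$, and $\sum\tau_n^{-3/2}<\infty$. Hence the Lemma and (8) hold as before. Formula (9) becomes $\tau_1M=1-F/G$, and the Claim follows as in Step 4. $\square$
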